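\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\H{\mathsf{H}}
\def\E{\mathsf{E}}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cE{\mathcal{E}}
\def\cP{\mathcal{P}}
\def\cD{\mathcal{D}}
\def\cM{\mathcal{M}}
\def\oM{\overline{\mathcal{M}}}
\newcommand{\Jac}{\mathsf{Jac}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Tev}{\mathsf{Tev}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Coeff}{\mathrm{Coeff}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Tevelev degrees of toric blow-ups by counting parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Cela and Lian for the number of maps from a fixed pointed curve to a toric blow-up of projective space at points. Transversality is deduced from an elementary interpolation bound for a single rational function. The resulting integral is evaluated in every genus. A separate parameter count reproves their theorem on asymptotic enumerativity.
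\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Counting maps from a fixed curve}

Consider a smooth complex projective variety $X$ of dimension $r\ge2$, a curve class $\beta$, and integers $g,n\ge0$ with $2g-2+n>0$. Recording the stabilized domain of a stable map and the images of its markings defines
$$\tau:\oM_{g,n}(X,\beta)\to\oM_{g,n}\times X^n.$$
We assume throughout that $\tau$ has expected relative dimension zero, which means that
\begin{equation}\label{dim}
\beta\cdot K_X^\vee=r(n+g-1).
\end{equation}
When the general fiber of $\tau$ on $\cM_{g,n}(X,\beta)$ is finite and reduced, its cardinality is the \textbf{geometric Tevelev degree} $\Tev^X_{g,n,\beta}$ \cite{LP}. It counts maps $f:C\to X$ in class $\beta$ with $f(p_i)=x_i$, for general $(C,p_1,\ldots,p_n)$ and general $x_i\in X$. Its virtual counterpart is studied in \cite{BP}.

For $X=\P^r$ in large degree, the count is $(r+1)^g$, an intersection number on a projective bundle over the Jacobian of $C$ \cite{BDW,FL}. Our subject is the extension of this calculation to blow-ups, due to Cela and Lian \cite{CL}.

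\subsection{Curve counts on toric blow-ups}\label{setup}

Let $\pi:X\to\P^r$ be the blow-up of the first $\ell\le r+1$ coordinate points $q_1,\ldots,q_\ell$, with hyperplane class $\H$ and exceptional divisors $\E_j$. The index $j$ runs from $1$ to $r+1$, with $\E_j=0$ for $j>\ell$. Put
$$d=\beta\cdot\H,\qquad k_j=\beta\cdot\E_j,\qquad k=\sum_jk_j,\qquad a_j=d-\sum_{v\ne j}k_v.$$
We take $k_j\ge0$, as there is otherwise nothing to count. We work in the range
\begin{equation}\label{range}
n-d\ge g+1.
\end{equation}
Since $\beta\cdot K_X^\vee=(r+1)d-(r-1)k$, conditions \eqref{dim} and \eqref{range} give $d\ge(r-1)k+2rg$. Hence
\begin{equation}\label{big}
a_j\ge2g\quad\text{for all }j.
\end{equation}
The inequalities \eqref{big}, which are a separate hypothesis in \cite{CL}, are therefore automatic.

\vspace{5pt}
\noindent\textbf{Setup.}
Fix a smooth curve $C$ of genus $g$ and a point $p\in C$, and let
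$$S=\Jac^d(C)\times\Sym^{k_1}(C)\times\cdots\times\Sym^{k_{r+1}}(C).$$
On $S\times C$, let $\cP$ be the Poincar\'e bundle trivialized along $p$, and let $\cD_j$ be the universal divisors. Write $\nu:S\times C\to S$ for the projection. By \eqref{big},
$$\cE=\bigoplus_j\nu_*\,\cP\Big(-\sum_{v\ne j}\cD_v\Big)$$
is a vector bundle. Let $\P=\P(\cE)$ be its bundle of lines. A point of $\P$ consists of $(\cL,D_1,\ldots,D_{r+1})\in S$ and sections
$$f_j\in H^0(C,\cL_j),\qquad \cL_j=\cL\Big(-\sum_{v\ne j}D_v\Big),$$
not all zero, up to a common scalar. By \eqref{dim},
$$\dim\P=g+k+\sum_j(a_j+1-g)-1=rn.$$

Let $\eta_j$ be the class of the divisor $N_j=\{p\in D_j\}\subset S$, let $\sigma_1,\sigma_2,\ldots$ be the elementary symmetric functions of the $\eta_j$, and put $\widetilde\H=c_1(\cO_\P(1))-\sigma_1$. Finally, let $\theta_j$ be the pullback of the theta class under the map $\lambda_j:S\to\Jac^{a_j}(C)$ given by $\cL_j$. In \cite{CL}, this class is written out as $\overline\tau_j+\Theta-\overline x_j$; see Remark \ref{notation}.

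The main theorem is the following.

\begin{theorem}[{\cite[Proposition 1.10 and Theorem 1.11]{CL}}]\label{main}
Under \eqref{dim} and \eqref{range}, the degree $\Tev^X_{g,n,\beta}$ is well-defined, and
\begin{align}
\Tev^X_{g,n,\beta}&=\int_\P\big(\widetilde\H^r+\sigma_1\widetilde\H^{r-1}+\cdots+\sigma_r\big)^n\label{onP}\\
&=\sum_{m=0}^{\min(n,k_1,\ldots,k_{r+1})}(-1)^m\binom nm\int_S\prod_j(1+\eta_j)^{n-m-1+g-a_j}\,\eta_j^m\exp\Big(\frac{\theta_j}{1+\eta_j}\Big).\label{onS}
\end{align}
\end{theorem}

The difficulty is to show that the incidence conditions on $\P$ have no solutions with base-points. In \cite{CL}, base-points are removed by a seven-step twisting algorithm. The resulting map is lifted to the permutohedral variety, and is then excluded by an unobstructedness theorem from \cite{LP}. Twisting algorithms are also used for the later transversality results of \cite{CL2,LS}.

\subsection{New proofs}

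\subsubsection{Geometric counts}

We keep the space $\P$ and the incidence equations of \cite{CL}, and replace the arguments. The key observation concerns two coordinates at a time. Their ratio is a rational function taking general values at the $p_i$, and this alone forces each $f_j$ to vanish at no more than $a_j-2g$ marked points. So few points impose independent conditions on $H^0(C,\cL_j)$. Transversality then follows by counting the zero entries of a $2\times(r+1)$ matrix. This uses no deformation theory, and applies to every smooth pointed curve.

The same matrix gives the integrand of \eqref{onP} as a Thom--Porteous class, in place of the recursion in \cite{CL}. Formula \eqref{onS} follows from the classical Chern classes of Picard bundles. The proof of Theorem \ref{main} occupies \S\S\ref{secP}--\ref{secS}.

Written in terms of the $\theta_j$, the integral can also be evaluated in general.

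\begin{corollary}\label{closed}
Under \eqref{dim} and \eqref{range}, $\Tev^X_{g,n,\beta}$ is the coefficient of $t_1^{k_1}\cdots t_{r+1}^{k_{r+1}}$ in
$$\frac{\Big(\prod_j(1+t_j)-\prod_jt_j\Big)^n\,\Big(\sum_j\prod_{v\ne j}(1+2t_v)\Big)^g}{\prod_j(1+t_j)^{a_j+1}}.$$
\end{corollary}

The cases $g=0$ and $\ell=1$ are \cite[Theorems 1.12 and 1.13]{CL}.

\subsubsection{Enumerativity}

Following \cite{CL}, a variety $X$ has \textbf{strong asymptotic enumerativity (SAE)} if there are constants $C(X,g)$, with $C(X,0)=3$, such that every map in the general fiber of $\tau$ has smooth domain whenever $n\ge C(X,g)$ and \eqref{dim} holds. In \S\ref{secSAE}, which is independent of \S\ref{secgeom}, we treat the three cases of the following theorem together.

\begin{theorem}[{\cite[Theorem 1.9]{CL}}]\label{SAE}
SAE holds for:
\begin{enumerate}
\item[(a)] del Pezzo surfaces;
\item[(b)] the blow-up of $\P^3$ at $\ell\le4$ linearly general points;
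\item[(c)] the blow-up of $\P^r$ at one point.
\end{enumerate}
\end{theorem}

In (b) and (c), our proof gives $C(X,g)=\max(3,r^2g+1)$. We do not revisit the counterexamples to SAE or the quantum cohomology calculation of \cite{CL}.

\section{Geometric counts}\label{secgeom}

We use the notation of \S\ref{setup}, and assume \eqref{dim} and \eqref{range}. Let $p_1,\ldots,p_n\in C$ be any distinct points. Let $T\subset X$ be the dense torus, and choose general points $x_i=[x_{i,1}:\cdots:x_{i,r+1}]\in T$.

\subsection{Integral formula on $\P$}\label{secP}

Write $s_j\in H^0(C,\cO(D_j))$ for the canonical section. A point of $\P$ gives a rational map $[f_1/s_1:\cdots:f_{r+1}/s_{r+1}]$ from $C$ to $\P^r$. To impose that $p_i$ goes to $x_i$, consider
$$A_i=\begin{pmatrix}f_1(p_i)&\cdots&f_{r+1}(p_i)\\ x_{i,1}s_1(p_i)&\cdots&x_{i,r+1}s_{r+1}(p_i)\end{pmatrix}.$$
Let $V\subset\P$ be the subscheme cut out by the $2\times2$ minors of $A_1,\ldots,A_n$.

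\begin{proposition}[Transversality]\label{trans}
The scheme $V$ is finite and reduced, and no entry of any $A_i$ vanishes at a point of $V$. Moreover, $V$ is isomorphic to the scheme of maps $f:C\to X$ in class $\beta$ with $f(p_i)=x_i$ for all $i$.
\end{proposition}

We prove this in \S\ref{sectrans}. Granting it, \eqref{onP} follows by the usual construction behind the Thom--Porteous formula \cite[\S14.4]{Ful}.

\begin{proof}[Proof of \eqref{onP}]
Proposition \ref{trans} applies to every $(C,p_1,\ldots,p_n)$, so $\Tev^X_{g,n,\beta}$ is well-defined, and we need to compute $\#V$. The rows of $A_i$ define a map of bundles on $\P$,
$$\mathcal G_i=\mathcal H_i^{-1}\oplus\cO\longrightarrow\mathcal F_i=\bigoplus_j\cO(\cD_j)|_{p_i},\qquad\text{where }\mathcal H_i=\cO_\P(1)\otimes\cP\Big(-\sum_j\cD_j\Big)\Big|_{p_i}.$$
Here $c(\mathcal G_i)=1-\widetilde\H$ and $c(\mathcal F_i)=\prod_j(1+\eta_j)$.

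Form the fiber product over $\P$ of the $\P^1$-bundles $\P(\mathcal G_i)$. Restricting these maps to the tautological lines $\cO_i(-1)$ gives a section of $\bigoplus_i\mathcal F_i\otimes\cO_i(1)$. The rank of this bundle and the dimension of the fiber product both equal $(r+1)n$. The zero scheme lies over $V$, where each $A_i$ has rank exactly one, so it consists of $\#V$ reduced points. Thus $\#V$ is the degree of $\prod_ic_{r+1}(\mathcal F_i\otimes\cO_i(1))$. The $i$-th factor pushes forward from $\P(\mathcal G_i)$ to the degree $r$ part of $c(\mathcal F_i)/c(\mathcal G_i)$, which is $\widetilde\H^r+\sigma_1\widetilde\H^{r-1}+\cdots+\sigma_r$.
\end{proof}

\subsection{Transversality}\label{sectrans}

\begin{lemma}\label{interp}
Let $e\le n-g-1$, and let $(y_1,\ldots,y_n)\in(\C^*)^n$ be general. Suppose that $w,w'$ are sections of a line bundle of degree $e$ on $C$, not both zero, with $w(p_i)=y_iw'(p_i)$ for all $i$. Then both are non-zero, and $w$ vanishes at no more than $2e+1-g-n$ of the $p_i$.
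\end{lemma}

\begin{proof}
The two sections vanish at the same set $B$ of marked points. One of them is non-zero, so $b=\#B\le e<n$, and hence both are non-zero. The divisor $\Gamma=\mathrm{div}(w')-B$ is effective of degree $\delta=e-b$. It avoids the $n-b$ marked points outside $B$, where the function $\psi=w/w'\in H^0(C,\cO(\Gamma))$ takes the values $y_i$.

There are finitely many possible $B$ and the $y_i$ are general, so no family of pairs $(\Gamma,\psi)$ of dimension less than $n-b$ can account for these values. A special divisor is contained in a member of $|K_C|$, and $h^0(\Gamma)\le\delta+1$ always. So the pairs with $\Gamma$ special depend on at most
$$(g-1)+(\delta+1)=e+g-b<n-b$$
parameters, and are excluded. By Riemann--Roch, the pairs with $\Gamma$ non-special depend on $\delta+(\delta+1-g)$ parameters. Therefore $n-b\le2(e-b)+1-g$, which is the claim.
\end{proof}

\begin{lemma}\label{few}
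At any point of $V$, each $f_j$ vanishes at no more than $a_j-2g$ of the $p_i$.
\end{lemma}

\begin{proof}
For $h\ne j$, Lemma \ref{interp} applies to $w=f_js_h$ and $w'=f_hs_j$, unless both are zero. Indeed, we take $y_i=x_{i,j}/x_{i,h}$ and $e=a_j+k_h\le d\le n-g-1$. As one of $f_1,\ldots,f_{r+1}$ is non-zero, it follows that all are.

Given $j$, choose $h\ne j$ with $k_h$ minimal. Since $r\ge2$, we have $2k_h\le\sum_{v\ne j}k_v=d-a_j$. The number of marked points at which $f_j$ vanishes is then at most
\[2(a_j+k_h)+1-g-n\le a_j+d+1-g-n\le a_j-2g.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{trans}]
\underline{Step 1: no entry vanishes.} Stratify $\P$ according to which of the $f_j(p_i)$ and $s_j(p_i)$ are zero. We need only consider strata $Z$ obeying the bound of Lemma \ref{few}. Let $m_i$ be the number of zero entries of $A_i$ on $Z$. Each condition $s_j(p_i)=0$ fixes one point of $D_j$. The conditions $f_j(p_i)=0$ are independent on each $H^0(C,\cL_j)$, because removing these points from $\cL_j$ leaves degree at least $2g$. Hence
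$$\dim Z=rn-\sum_im_i.$$

Now fix a point of $Z$, and consider the set of all $x_i\in T$ for which $A_i$ has rank at most one. Suppose that it is non-empty.
\begin{itemize}
\item If a row of $A_i$ is zero, the set has dimension $r$, while $m_i\ge r+1$.
\item Otherwise, the two rows vanish in the same $m_i/2$ columns. The remaining coordinates of $x_i$ are determined up to a common scalar, so the set has dimension $m_i/2$.
\end{itemize}
In both cases the dimension is at most $m_i$, with equality only if $m_i=0$. Thus, if some $m_i>0$, the tuples $(x_1,\ldots,x_n)$ for which $V$ meets $Z$ form a set of dimension less than $rn=\dim T^n$. So $V$ lies in the open stratum $U$, where no entry vanishes.

\underline{Step 2: $V$ is finite and reduced.} By Step 1, $V$ is a general fiber of the evaluation morphism $U\to T^n$. Both varieties are smooth of dimension $rn$, so generic smoothness applies.

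\underline{Step 3: comparison with maps to $X$.} Let $U^\circ\subset U$ be the open set where no two of the $2r+2$ sections $f_j,s_j$ have a common zero. It is non-empty, because the $\cL_j$ are base-point free by \eqref{big}. Its complement therefore has dimension less than $rn$, and $V\subset U^\circ$. At a point of $U^\circ$, the sections $f_j\prod_{v\ne j}s_v$ of $\cL$ have no common zero, and the map $C\to\P^r$ that they define pulls the ideal of $q_j$ back to $\cO(-D_j)$. So each point of $V$ gives a map to $X$ in class $\beta$ sending $p_i$ to $x_i$.

Conversely, let $\Phi$ be the scheme of such maps. In any family of them, the $f^*\E_j$ are relative effective Cartier divisors, since each map meets $T$. Together with $f^*\cO(\H)$ and the pullbacks of the coordinates, they define a morphism $\Phi\to V$. These data determine $\pi\circ f$, and hence $f$ by the universal property of the blow-up. Thus $\Phi\to V$ is a monomorphism, and we have just seen that it is surjective. As $V$ is finite and reduced, it is an isomorphism.
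\end{proof}

\subsection{Integral formula on $S$}\label{secS}

We use one classical fact \cite[Chapter VIII, \S2]{ACGH}. Let $a\ge2g-1$, and let $\cP_a$ be the Poincar\'e bundle on $\Jac^a(C)\times C$ trivialized along $p$. Then its push-forward $\mathcal W_a$ to $\Jac^a(C)$ has rank $a+1-g$ and total Chern class $\exp(-\theta)$, where $\theta$ is the theta class.

\begin{proof}[Proof of \eqref{onS}]
Put $\widetilde\cE=\cE\otimes\cO(\sum_jN_j)$, so that $\widetilde\H$ is the hyperplane class of $\P=\P(\widetilde\cE)$. The bundle $\cP(-\sum_{v\ne j}\cD_v)\otimes\nu^*\cO(\sum_{v\ne j}N_v)$ is trivial along $p$, so it is the pullback of $\cP_{a_j}$ under $\lambda_j\times\mathrm{id}$. Therefore
$$\widetilde\cE=\bigoplus_j\lambda_j^*\mathcal W_{a_j}\otimes\cO(N_j),\qquad c(\widetilde\cE)=\prod_j(1+\eta_j)^{a_j+1-g}\exp\Big(\frac{-\theta_j}{1+\eta_j}\Big),$$
by the identity $c(\mathcal W\otimes\cO(N))=\sum_mc_m(\mathcal W)(1+[N])^{\mathrm{rk}\,\mathcal W-m}$.

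The powers of $\widetilde\H$ push forward to the graded pieces of $c(\widetilde\cE)^{-1}$. The integrand of \eqref{onP} is homogeneous of top degree, so we may set $\widetilde\H=1$, multiply by $c(\widetilde\cE)^{-1}$, and integrate over $S$. This gives
\begin{equation}\label{compact}
\Tev^X_{g,n,\beta}=\int_S\Big(\prod_j(1+\eta_j)-\prod_j\eta_j\Big)^n\prod_j(1+\eta_j)^{g-1-a_j}\exp\Big(\frac{\theta_j}{1+\eta_j}\Big).
\end{equation}
Expanding the $n$-th power and using $\eta_j^{k_j+1}=0$ yields \eqref{onS}. Theorem \ref{main} is proved.
\end{proof}

\begin{remark}\label{notation}
Use $p$ to identify each $\Jac^a(C)$ with $J=\Jac^0(C)$. Let $u_0,u_1,\ldots,u_{r+1}:S\to J$ be given by $\cL,\cO(D_1),\ldots,\cO(D_{r+1})$. Write $\theta=\sum_{\alpha=1}^ge_\alpha e_{\alpha+g}$ in a symplectic basis of $H^1(J)$, and put $e'_\alpha=u_0^*e_\alpha$ and $\zeta_{j,\alpha}=u_j^*e_\alpha$. Then
$$\theta_j=\sum_{\alpha=1}^g\Big(e'_\alpha-\sum_{v\ne j}\zeta_{v,\alpha}\Big)\Big(e'_{\alpha+g}-\sum_{v\ne j}\zeta_{v,\alpha+g}\Big).$$
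The parts of degree $0,1,2$ in the $\zeta$'s are the classes $\Theta,-\overline x_j,\overline\tau_j$ of \cite{CL}. The opposite sign convention for the $\zeta$'s gives the same integral, as one sees by applying $-1$ to the Jacobian factor of $S$.
\end{remark}

\subsection{Evaluation and specializations}

The $g$-th power of a determinant which appears below is familiar from Vafa--Intriligator formulas, see for example \cite{MO}.

\begin{proof}[Proof of Corollary \ref{closed}]
The class $\eta_j^m$ is that of $\Sym^{k_j-m}(C)\subset\Sym^{k_j}(C)$. By Poincar\'e's formula \cite[Chapter I, \S5]{ACGH}, $[\Sym^c(C)]$ pushes forward to $\theta^{g-c}/(g-c)!$ on $J$ if $c\le g$, and to zero otherwise. So a power series $\Psi(\eta_j)$ on $\Sym^{k_j}(C)$ pushes forward to
$$\Coeff\big(\Psi(t_j)\,t_j^g\exp(\theta/t_j);\,t_j^{k_j}\big).$$
Push \eqref{compact} forward to $J^{r+2}$, whose coordinates we again call $u_0,\ldots,u_{r+1}$. We are left to compute
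$$\int_{J^{r+2}}\exp\sum_j\Big(\frac{\theta_j}{1+t_j}+\frac{u_j^*\theta}{t_j}\Big).$$
The exponent is $\sum_\alpha\sum_{v,h}Q_{vh}\,u_v^*e_\alpha\,u_h^*e_{\alpha+g}$, where $Q$ is the symmetric matrix of the quadratic form
$$\sum_j\Big(\frac{(y+u_j)^2}{1+t_j}+\frac{u_j^2}{t_j}\Big)=\sum_j\bigg(\frac{1+2t_j}{t_j(1+t_j)}\Big(u_j+\frac{t_j\,y}{1+2t_j}\Big)^2+\frac{y^2}{1+2t_j}\bigg),$$
with $y=u_0-u_1-\cdots-u_{r+1}$. For each $\alpha$, the exponential of the $\alpha$-th summand has top part $\det Q\cdot\prod_vu_v^*(e_\alpha e_{\alpha+g})$. The integral is therefore $(\det Q)^g$. The diagonal form on the right shows that
$$\det Q=\frac{\sum_j\prod_{v\ne j}(1+2t_v)}{\prod_jt_j(1+t_j)},$$
and substituting gives the corollary.
\end{proof}

For $g=0$, expanding the $n$-th power gives
$$\Tev^X_{0,n,\beta}=\sum_{m=0}^{\min(n,k_1,\ldots,k_{r+1})}(-1)^m\binom nm\prod_j\binom{n-m-1-a_j}{k_j-m}.$$
For $\ell=1$, set $t_2=\cdots=t_{r+1}=0$. The series becomes $(1+t_1)^{n-d-1}\big(2r(1+t_1)+1-r\big)^g$, so
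$$\Tev^X_{g,n,\beta}=\sum_{m=0}^g\binom gm(2r)^{g-m}(1-r)^m\binom{n-d+g-m-1}{k}.$$

\section{Enumerativity}\label{secSAE}

Now let $X$ be as in Theorem \ref{SAE}; we no longer assume \eqref{range}. Degrees of curves on $X$ are measured against $K_X^\vee$. As in \cite{LP,CL,BLLRST}, we split a stable map into a spine and rational trees, and compare dimensions.

\subsection{Preliminaries}

In cases (b) and (c), take the $q_j$ to be coordinate points. The complement of the torus $T$ is the union of the $\E_j$ and the strict transforms $\Lambda_j$ of the coordinate hyperplanes $z_j=0$. For $j\le\ell$, let $\rho_j:X\to\P^{r-1}$ be the projection from $q_j$. Call a fiber of some $\rho_j$ \textbf{minimal} if it meets $T$. Such a curve meets the boundary in one point of $\E_j$ and one point of $\Lambda_j$, and neither point lies on a second boundary divisor.

In case (a), a \textbf{minimal} curve is the image of a free map $\P^1\to X$ of degree $2$.

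\begin{lemma}\label{minimal}
The following hold.
\begin{enumerate}
\item[(i)] Each point of $X$ lies on finitely many minimal curves.
\item[(ii)] Every irreducible curve has positive degree, except for the lines $\overline{q_jq_h}$ in case (b), which have degree $0$.
\item[(iii)] A non-constant map from a tree of rational curves through a general point of $X$ has degree at least $2$. If the degree is at most $r$, the image is a minimal curve.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Claim (ii) is ampleness. A rational curve $\phi:\P^1\to X$ of bounded degree through a general point is free \cite[II.3.11]{Kol}. As $\phi^*T_X$ contains $T_{\P^1}$, a free curve has degree at least $2$, with equality only if $\phi^*T_X=\cO(2)\oplus\cO$. With (ii), this gives (iii). The free maps of degree $2$ sending $0$ to a given point form a finite type scheme of dimension at most $h^0(\phi^*T_X(-1))=2$. They thus fall into finitely many orbits of $\mathrm{Aut}(\P^1,0)$, giving (i).

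In the other two cases, (i) is clear.

(b) Curves in $\E_j$ have positive degree. Any other irreducible curve has invariants $d\ge1$ and $k_j\ge0$ as in \S\ref{setup}, and even degree $4d-2k$. If it meets $T$, intersecting with the four $\Lambda_j$ gives $4d\ge3k$, so its degree is at least $4d/3$. It then has degree at least $4$, unless $d=k=1$ and it is minimal. If it lies in some $\Lambda_j$ and is not a coordinate line, then $k_j=0$ and $d\ge k_v+k_h$ for all $v\ne h$. So $3d\ge2k$, and the degree is positive. Claim (ii) is immediate for coordinate lines. Finally, the lines $\overline{q_jq_h}$ lie on two boundary divisors, so they miss all minimal curves. This gives (iii).

(c) The class $K_X^\vee=2\H+(r-1)(\H-\E_1)$ is ample, with both summands nef. A component meeting $T$ has degree at least $2$. If the total degree is at most $r$, the degree against $\H-\E_1$ must then vanish, so the tree lies in a fiber of $\rho_1$.
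\end{proof}

The next lemma is not new: see \cite[Propositions 13 and 14]{LP} for the vanishing, and the proof of \cite[Lemma 2.7]{CL} for the bound. We include a proof.

\begin{lemma}\label{h1}
Let $W$ be a bundle of rank $r$ on a smooth curve $C$ of genus $g$. Let $P\ne0$ be a reduced divisor such that $H^0(W)\to W|_P$ is onto. Then $h^1(W)\le rg$. If $\deg P\ge g+1$, then $H^1(W)=0$ and $W$ is globally generated.
\end{lemma}

\begin{proof}
Some map $\cO^{\oplus r}\to W$ is generically surjective, hence surjective on $H^1$. This gives the bound.

By hypothesis $H^1(W(-P))\cong H^1(W)$, so $H^0(W^\vee\otimes K_C)=H^0(W^\vee\otimes K_C(P))$. If $\deg P\ge g+1$, there is a non-constant function in $H^0(\cO(P))$. Multiplication by it preserves this space and has no eigenvector, so the space is zero. For $z\in C$, the divisor $P-z$ has degree at least $g$, so is equivalent to an effective one. Hence $H^1(W(-z))$ is a quotient of $H^1(W(-P))=0$, and both claims follow.
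\end{proof}

\subsection{Proof of SAE}

\begin{proof}[Proof of Theorem \ref{SAE}]
Fix one smooth curve $C$ of genus $g$, and distinct points $p_1,\ldots,p_n\in C$ with $n\ge\max(3,r^2g+1)$. In case (a) with $g>0$, Step 1 will impose a further lower bound on $n$. Since $\tau$ is proper, it suffices to find one fiber containing no map with singular domain.

Suppose there is none. Then an irreducible family of stable maps with singular domain, stabilizing to $(C,p_1,\ldots,p_n)$, dominates $X^n$. A general member consists of a spine $f:C\to X$ and non-constant rational trees. Let $M\subset\Mor(C,X)$ be the closure of the set of spines. Let $I$ be the set of $i$ for which the $i$-th marking lies on a tree, necessarily attached at $p_i$. Say that $n_1$ of these trees have degree at most $r$, and that $n_2$ have larger degree. By Lemma \ref{minimal} and \eqref{dim},
\begin{equation}\label{budget}
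\deg f+2n_1+(r+1)n_2\le r(n+g-1).
\end{equation}
Equivalently, $\chi(f^*T_X)\le rn-2n_1-(r+1)n_2$.

The spine determines $x_i$ for $i\notin I$. For $n_1$ further indices, it confines $x_i$ to the finitely many minimal curves through $f(p_i)$. Thus $h^0(f^*T_X)\ge\dim M\ge rn-n_1-rn_2$, and so
\begin{equation}\label{excess}
h^1(f^*T_X)\ge n_1+n_2=\#I.
\end{equation}

\underline{Step 1: some marking lies on the spine.} Suppose that $\#I=n$. In case (a), \eqref{budget} gives $\deg f\le2g-2$, which is impossible for $g=0$. For $g>0$, such maps from $C$ form a bounded family. So $h^1(f^*T_X)$ is bounded independently of $n$ and $\beta$, contradicting \eqref{excess} for large $n$.

Consider (b) and (c). If $f(C)$ met $T$, the vector fields of the torus action and Lemma \ref{h1} would give $h^1(f^*T_X)\le rg<n$. So $f(C)$ lies in a boundary divisor. Also $n_1>0$ by \eqref{budget}, so $f(C)$ meets a minimal curve. The divisor is therefore $\E_j$ or $\Lambda_j$ for some $j\le\ell$, and all $n_1$ minimal curves are fibers of this same $\rho_j$. Hence $\rho_j\circ f$ sends $n_1$ of the $p_i$ to general points of $\P^{r-1}$.

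In case (c), and in case (b) when $f(C)\subset\E_j$, the map $\rho_j\circ f$ has degree at most $\deg f/(r-1)$. In case (b) when $f(C)\subset\Lambda_j$, the same bound holds after composing with the standard Cremona transformation of $\P^2$. Indeed, the composite is given by quadrics $z_vz_h$ with $v\ne h$, which are sections of $\frac12K_X^\vee$.

We thus have a map $C\to\P^{r-1}$ of degree $e\le\deg f/(r-1)$ sending $n_1$ of the $p_i$ to general points. It is determined by $r$ divisors of degree $e$ and $r-1$ scalars, so $re\ge(r-1)(n_1-1)$. Now \eqref{budget} gives
$$r(n+g-1)\ge\frac{(r-1)^2}{r}(n_1-1)+2n_1+(r+1)n_2\ge\Big(r+\frac1r\Big)(n-1)+2,$$
contradicting $n-1\ge r^2g$.

\underline{Step 2: all markings lie on the spine.} Evaluation at the $p_i$ with $i\notin I$ is dominant on $M$, so its differential at $f$ is onto. Lemma \ref{h1} therefore applies to $W=f^*T_X$ and $P=\sum_{i\notin I}p_i$. With \eqref{excess}, it gives $\#I\le rg$, so $\deg P\ge n-rg\ge g+1$. Then $f^*T_X$ is globally generated and $H^1(f^*T_X)=0$. By \eqref{excess}, $I$ is empty.

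\underline{Step 3: there are no trees.} We now have $rn\le\dim M\le h^0(f^*T_X)=\chi(f^*T_X)\le rn$. So $M$ is a component of $\Mor(C,X)$, and every tree has degree $0$. As the domain is singular, we are in case (b), and the general $f\in M$ meets a line $\overline{q_jq_h}$. But by Step 2, the evaluation map $M\times C\to X$ is smooth along $\{f\}\times C$. The preimage of the line has codimension $2$ there, so it cannot dominate $M$. This contradiction completes the proof.
\end{proof}

\begin{remark}
Spines in the boundary need the separate treatment given in Step 1. In case (b), a degree $e$ cover of $\overline{q_1q_2}$ has $h^1(f^*T_X)\ge2(e+g-1)$, because the normal bundle of this line is $\cO(-1)^{\oplus2}$. So the bound $h^1\le rg$ of \cite[Lemma 2.7]{CL} requires a further hypothesis, such as that $f(C)$ meets $T$.
\end{remark}

\end{document}
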